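# Almog's completeness problem and the exact critical angle for Schrödinger operators with complex power potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the eigenfunctions of $-\Delta+i|x|^\alpha$ are complete in $L^2(\mathbb R^d)$ for every $\alpha>0$ and every $d\ge1$. For $d=1$ this answers a question of Almog. More generally, we determine all pairs $(c,\alpha)$ with $|\arg c|<\pi$ for which $-\Delta+c|x|^\alpha$ has a complete system of eigenfunctions. For each $\alpha<2$ there is a critical angle $\theta_*(\alpha)\in(\pi/2,\pi)$, and completeness holds exactly when $|\arg c|<\theta_*(\alpha)$. We also treat non-analytic potentials, odd potentials with or without a semipermeable barrier, and non-radial homogeneous potentials.

## 1. Introduction

The semiclassical theory of $-h^2\Delta+iV$ reduces this operator to homogeneous models. At a boundary or interface one obtains the complex Airy operator with a Dirichlet, Robin or transmission condition [AGH]. At a degenerate critical point one obtains $-\Delta+iV$ with $V$ homogeneous [ABM]. Complex scaling often gives the eigenvalues of these models. It does not say whether the root functions (eigenfunctions and generalized eigenfunctions) are *complete*, that is, span a dense subspace.

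The basic family is $-d^2/dx^2+cx^\alpha$ on the half-line, with $c\ne0$ and $|\arg c|<\pi$. Put
$$\rho=\frac12+\frac1\alpha,\qquad \omega=\frac\pi\rho=\frac{2\pi\alpha}{\alpha+2}.$$

### Previous results

- The Keldysh–Lidskii theorem gives completeness for $|\arg c|<\omega$; see [GK, AH, SS]. This settles $\alpha\ge2$, and settles $c=i$ for $\alpha>2/3$. For a general positive homogeneous potential in dimension $d$ it requires $|\arg c|<\omega/d$.
- For $c=i$ and $\alpha=1$, the Robin and transmission problems are treated in [GHH] and [AGH, Propositions 2.2 and 3.3].
- In 2015 Almog asked whether completeness holds for $c=i$ and $0<\alpha\le2/3$ [Al, Problem 1.1].
- Savchuk and Shkalikov [SS] proved completeness for $\alpha=1$ and $|\arg c|<5\pi/6$.
- Tumanov [T1, T2] proved it, for $0<\alpha<2$, up to an angle lying strictly between $\omega$ and $\min(\pi,\pi\alpha)$. This answers Almog's question for $\alpha$ near $2/3$, but for no $\alpha\le1/2$.

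The last two results concern the Dirichlet condition. To my knowledge, no member of the family was known to have an incomplete system.

### New results

Let $A$ be one of the following self-adjoint realizations of $-d^2/dx^2+s(s-1)x^{-2}$ in $L^2(0,\infty)$:

- $s=0$, with the condition $u'(0)=\kappa u(0)$, where $\kappa\in\mathbb R$;
- $s\ge1/2$, the Friedrichs extension. Here we set $\kappa=0$. The Dirichlet Laplacian is the case $s=1$.

For $0<\theta<\pi$ let $\theta_0=2\theta/(\alpha+2)$. For $0\le\phi\le\theta$ define, with the principal square root,
$$H(\phi)=\int_0^\infty\Big(\operatorname{Im}\sqrt{e^{i\phi}-e^{i\theta}x^\alpha}\Big)_+dx,$$
$$T(\phi)=\sin\big(\rho(\phi-\theta_0)_+\big)\int_0^1\sqrt{1-x^\alpha}\,dx,\qquad K=H-2T.$$
We say that $\theta$ satisfies **condition (C)** if there are $a>0$ and $0\le\phi_1<\phi_2\le\theta$ such that
$$a\sin\rho(\phi-\phi_1)\le K(\phi)\ \text{ on }[\phi_1,\phi_2],\qquad a\sin\rho(\phi_2-\phi_1)\le-H(\phi_2).\tag{C}$$

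**Theorem 1.** *Let $0<\alpha<2$.*

*(i) The angles satisfying (C) form an interval $[\theta_*(\alpha),\pi)$, and*
$$\frac\pi2+\frac{\pi\alpha}{\alpha+2}<\theta_*(\alpha)<\pi,\qquad\lim_{\alpha\to0}\theta_*(\alpha)=\frac\pi2 .$$

*(ii) Let $L$ be $A+cx^\alpha$ in $L^2(0,\infty)$, or $-\Delta+c|x|^\alpha$ in $L^2(\mathbb R^d)$ with $d\ge1$. If $|\arg c|<\theta_*(\alpha)$, the root functions of $L$ are complete. If $\theta_*(\alpha)\le|\arg c|<\pi$, their closed span has infinite codimension.*

In $\mathbb R^d$, and on the half-line with $\kappa=0$, all root functions are eigenfunctions; see (8.1). So **Almog's question has a positive answer for every $\alpha>0$**.

The imaginary axis is the exact borderline: completeness holds for all $\alpha>0$ if and only if $\operatorname{Re}c\ge0$. Even the Airy operator $-d^2/dx^2+cx$ has an incomplete system when $\arg c$ is near $\pi$. (A numerical evaluation of (C), not used below, gives $\theta_*(1)\approx171^\circ$.)

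The main estimate needs no regularity of the potential.

**Theorem 2.** *Let $0<\alpha<2$, $c\neq0$ and $|\arg c|\le\frac\pi2+\frac{\pi\alpha}{\alpha+2}$. Let $q\in L^\infty_{\rm loc}[0,\infty)$ be complex valued, with $q(x)=cx^\alpha+o(x^\alpha)$ at infinity. Then, for almost every $\kappa\in\mathbb R$, the root functions of $-d^2/dx^2+q$ with $u'(0)=\kappa u(0)$ are complete.*

**Theorem 3.** *Let $\alpha>0$. The root functions of $-d^2/dx^2+i\,\mathrm{sgn}(x)|x|^\alpha$ are complete in $L^2(\mathbb R)$ if and only if $\alpha\ne1$. With the transmission condition*
$$u'(0+)=u'(0-)=\kappa\,\big(u(0+)-u(0-)\big),\qquad\kappa\ge0,$$
*they are complete for every $\alpha>0$.*

Finally, we remove the dimension from the Keldysh–Lidskii condition for homogeneous potentials.

**Theorem 4.** *Let $\Omega\subset\mathbb R^d$ be an open cone, possibly $\mathbb R^d$. Let $V$ be measurable and homogeneous of degree $\alpha>0$, with $V\asymp|x|^\alpha$ on $\Omega$. Impose the Dirichlet condition, or the Neumann condition if $\Omega$ is Lipschitz. If $|\arg c|<\min(\omega,\pi)$, the eigenfunctions of $-\Delta+cV$ are complete in $L^2(\Omega)$.*

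This covers the Bloch–Torrey operator $-\Delta+ix_1$ in cones contained in $\{x_1\ge\delta|x|\}$, in every dimension.

### The idea

Incompleteness means that $u(\lambda)=(L-\lambda)^{-1}f$ is entire for some $f\ne0$. The classical argument uses that the growth indicator $w$ of $u$ is subharmonic.

Where $u(\lambda)$ is exponentially large, however, it is close to a multiple of a pseudomode of the kind constructed by Davies [Da]. We deduce the stronger statement that $w-H$ is subharmonic on $\{w>0\}$. This function is at most $H$ on that set, and equals $-H$ on its last boundary ray $\phi_2$. This forces $H(\phi_2-\omega)\ge H(\phi_2)$, which is impossible for $c=i$. Conversely, when the resulting obstacle problem has a solution, we turn it into an explicit $f$.

The function $K$ already appears in [T2], whose sufficient condition reads $K(\omega)<0$. Using subharmonicity only where a function is large is reminiscent of Volberg's asymptotically holomorphic functions. The $\bar\partial$ formula in Section 6 is in the spirit of Dyn'kin's pseudoanalytic extensions.

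## 2. Preliminaries

By dilation and conjugation we may take $c=e^{i\theta}$ with $0<\theta<\pi$; the case $\theta=0$ is covered by the classical theorem. Write
$$\Sigma=\{0<\arg\lambda<\theta\},\qquad\gamma=\frac{\theta}{\alpha+2}.$$
Then $\theta_0=2\gamma$ and $\theta-\theta_0=\theta/(2\rho)<\omega/2$. The letters $C,\delta$ denote positive constants that may change.

### The operator

Let $q\in L^\infty_{\rm loc}[0,\infty)$ with $q=cx^\alpha+o(x^\alpha)$. Let $L=A+q$ be the form sum, and put $Q=s(s-1)x^{-2}+q-\lambda$.

The form of $e^{-i\theta/2}L+C$ is coercive on the form domain of $A+x^\alpha$. Hence $L$ has compact resolvent, and $L^*$ is its complex conjugate. The usual cutoff argument shows that $u\in D(L)$ whenever $u$ and $-u''+Qu$ lie in $L^2$ and $u$ satisfies the condition at $0$.

We use two solutions of $y''=Qy$. The first, $\psi(x,\lambda)$, has *finite energy at infinity*: $\psi'$ and $x^{\alpha/2}\psi$ are square integrable there. By the Lax–Milgram lemma on a half-line $(R,\infty)$, it exists, is unique up to a factor, and can be chosen locally holomorphic in $\lambda$.

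The second, $\chi=x^sy$, satisfies the condition at $0$. It is entire in $\lambda$ and is defined by
$$y(x)=1+\kappa x+\int_0^x\!\!\int_0^\xi(\tau/\xi)^{2s}(q(\tau)-\lambda)\,y(\tau)\,d\tau\,d\xi .$$
For large $|\lambda|$, iteration gives
$$|y|+|y'|\le e^{C_R\sqrt{|\lambda|}}\quad(|x|\le R),\qquad |y|\ge\tfrac12\quad(|x|\le\delta|\lambda|^{-1/2}).\tag{2.1}$$
When $q=cx^\alpha$, these bounds also hold for $-\gamma\le\arg x\le0$.

With $W=\chi'\psi-\chi\psi'$, the resolvent kernel is $\chi(\min(x,x'))\,\psi(\max(x,x'))/W$.

### The defect space

Let $\mathcal M$ be the intersection of the kernels of all Riesz projections of $L$. Equivalently, $f\in\mathcal M$ if and only if $u(\lambda)=(L-\lambda)^{-1}f$ is entire.

The space $\mathcal M$ is the orthogonal complement of the root functions of $L^*=\bar L$. So completeness is equivalent to $\mathcal M=0$. Moreover, $\mathcal M$ is invariant under the resolvent and contains no eigenvector. It is therefore zero or infinite dimensional.

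**Lemma 2.1.** *Let $f\in\mathcal M$. Then $\|u(\lambda)\|\le Ce^{C|\lambda|^\rho}$, and $u(\lambda)\to0$ along each ray outside $\overline\Sigma$. The indicator*
$$w(z)=\limsup_{t\to\infty}t^{-\rho}\log_+\|u(tz)\|$$
*is continuous, homogeneous of degree $\rho$, and zero outside $\Sigma$.*

*Proof.* By bracketing, $A+x^\alpha$ has $O(E^\rho)$ eigenvalues below $E$. So $G=(L-\lambda_0)^{-1}$ has singular values $s_n(G)=O(n^{-1/\rho})$.

Take an integer $m>\rho$. Put $\zeta=\lambda-\lambda_0$ and $d(\zeta)=\det(1-\zeta^mG^m)$. By [GK, Theorem V.5.1], both $|d(\zeta)|$ and $\|d(\zeta)(1-\zeta^mG^m)^{-1}\|$ are at most
$$\prod_n\big(1+|\zeta|^ms_n(G^m)\big)\le e^{C|\zeta|^\rho}.$$
The minimum modulus theorem for $d$, followed by the maximum principle for $u$, gives the growth bound.

For each $\varepsilon>0$, the numerical range of $L$ lies within a bounded distance of the sector $-\varepsilon\le\arg\lambda\le\theta+\varepsilon$. This gives the decay. Finally, the indicator of a subharmonic function of finite type is trigonometrically convex, hence continuous. (The proof in [Le, Chapter I] uses only the Phragmén–Lindelöf principle.) ∎

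### A growth estimate

Let $y''=(P+g)y$. Put $n=(|P|+\varepsilon^2)^{1/2}$ and $F=n|y|^2+|y'|^2/n$. Since $\big||P|+P\big|=2|P|^{1/2}|\operatorname{Re}\sqrt P|$, differentiation gives
$$|F'|\le\big(2|\operatorname{Re}\sqrt P|+\varepsilon+|g|/n+|n'|/n\big)F.$$
We apply this with $P=c'x^\alpha-\lambda'$, where $|c'|=1$ and $|\lambda'|=r$ is large, on subintervals of $[0,Cr^{1/\alpha}]$. We take $\varepsilon=r^{-1/\alpha}$. Then $n$ lies between two powers of $r$ and has at most two intervals of monotonicity. Hence
$$\left|\log\frac{(|y|+|y'|)(b)}{(|y|+|y'|)(a)}\right|\le\int_a^b\Big(|\operatorname{Re}\sqrt P|+\frac{|g|}n\Big)dx+O(\log r).\tag{2.2}$$

### Trigonometric convexity

For a function $h$ homogeneous of degree $\rho$, we write $h(\phi)$ for $h(e^{i\phi})$. We extend $H,T,K$ to $\overline\Sigma$ with this homogeneity.

A *sinusoid* is a real solution of $\ell''+\rho^2\ell=0$. It satisfies $\ell(\phi+\omega)=-\ell(\phi)$. Its *arches* are the intervals, of length $\omega$, between consecutive zeros.

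A continuous homogeneous $h$ is subharmonic exactly when $\mu=h''+\rho^2h$ is a nonnegative measure. At each interior angle $\sigma$ it then has a *supporting sinusoid* $\ell$:
$$\ell(\sigma)=h(\sigma),\qquad\ell(\phi)\le h(\phi)\quad\text{for }|\phi-\sigma|\le\omega.\tag{2.3}$$
This follows from $h(\phi)-\ell(\phi)=\rho^{-1}\int_\sigma^\phi\sin\rho(\phi-\tau)\,d\mu(\tau)$. If $\mu$ charges every interval, the inequality is strict for $\phi\ne\sigma$.

## 3. The critical angle

Every $\lambda\in\overline\Sigma$ can be written uniquely as $\lambda=k^2+cx_*^\alpha$ with $k,x_*\ge0$. Here $x_*=(\operatorname{Im}\lambda/\sin\theta)^{1/\alpha}$. For $x\ge0$, the number $\lambda-cx^\alpha$ is never negative. Put
$$p(x,\lambda)=-i\sqrt{\lambda-cx^\alpha},\qquad S(x,\lambda)=\int_0^xp(\xi,\lambda)\,d\xi .$$
Then $\operatorname{Re}p$ has the sign of $x_*-x$, so
$$H(\lambda)=\max_x\operatorname{Re}S(x,\lambda)=\operatorname{Re}S(x_*,\lambda)=x_*\int_0^1\operatorname{Im}\sqrt{k^2+cx_*^\alpha(1-\xi^\alpha)}\,d\xi.\tag{3.1}$$
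Thus $H(\phi)$ is continuous on $[0,\theta]$, positive on $(0,\theta]$, smooth on $(0,\theta)$, and $o(\phi)$ as $\phi\to0$.

The function $\operatorname{Re}S$ is harmonic in $\lambda$ and stationary in $x$ at $x_*$. Hence
$$\Delta H=-|\nabla x_*|^2\,\partial_x^2\operatorname{Re}S(x_*,\lambda)=\frac{x_*}{2\alpha k\operatorname{Im}\lambda}>0\quad\text{in }\Sigma.$$
So the tangent sinusoid $\ell_\sigma$ to $H$ at $\sigma$ satisfies (2.3), strictly for $\phi\ne\sigma$.

In (C) we may assume $\omega<\phi_2-\phi_1<2\omega$, after increasing $\phi_1$ by a multiple of $2\omega$.

**Lemma 3.1.** *If (C) holds, even with $K$ replaced by the larger function $H$, then $\theta>(\pi+\omega)/2$.*

*Proof.* Evaluating the sinusoid at $\phi_2-\omega$ gives $H(\phi_2-\omega)\ge H(\phi_2)$.

Suppose $\phi_2\le(\pi+\omega)/2$. Passing from $e^{i(\phi_2-\omega)}$ to $e^{i\phi_2}$ strictly decreases the real part and does not decrease the imaginary part. In the upper half-plane, $\operatorname{Im}\sqrt\zeta=((|\zeta|-\operatorname{Re}\zeta)/2)^{1/2}$ is strictly decreasing in $\operatorname{Re}\zeta$ and increasing in $\operatorname{Im}\zeta$. The definition of $H$ then gives $H(\phi_2-\omega)<H(\phi_2)$, a contradiction. ∎

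### Proof of Theorem 1(i)

*Condition (C) is closed.* The functions $H$ and $K$ are jointly continuous in $(\theta,\phi)$. Also $H(\phi_2)\le a\le\max K$ and $\phi_2\ge\omega$. So the admissible angles form a closed subset of $(0,\pi)$.

*It persists when $\theta$ increases.* Use the variables $\gamma$ and $\sigma=\phi-\theta_0$. Then $T$ depends only on $\sigma$. With $\lambda=e^{i(2\gamma+\sigma)}$ and $c=e^{i(\alpha+2)\gamma}$, differentiation gives $\partial_\gamma S=ixp$. Hence $\partial_\gamma H=x_*k$, and (3.1) yields
$$(\partial_\gamma\log H)^{-1}=\int_0^1\operatorname{Im}\sqrt{1+cm(1-\xi^\alpha)}\,d\xi,\qquad m=\frac{x_*^\alpha}{k^2}=\frac{\sin\phi}{\sin(\theta-\phi)}.$$
Here $m$ increases with $\phi$, and $\operatorname{Im}\sqrt{1+cy}$ increases with $y>0$. So $\partial_\gamma\log H$ is positive and decreasing in $\sigma$.

Let $\widetilde H$ correspond to a larger angle $\tilde\theta$. As a function of $\sigma$, the ratio $\widetilde H/H$ is therefore at least $1$ and nonincreasing. Let $b$ be its value at $\phi_2-\theta_0$. Up to this point we have $bK\le\widetilde H-2T$. Multiplying the sinusoid in (C) by $b$ gives (C) for $\tilde\theta$.

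*It holds near $\pi$.* Let $M=-\cot\theta\to\infty$. For $|\lambda|=1$ the radicand in (3.1) is
$$\cos\phi+M\xi^\alpha\sin\phi+i(1-\xi^\alpha)\sin\phi .$$
The imaginary part of its square root, multiplied by $\sqrt M$, tends to $\frac12(1-\xi^\alpha)\xi^{-\alpha/2}\sqrt{\sin\phi}$. It is dominated by $C\xi^{-\alpha/2}$, which is integrable because $\alpha<2$. Since $T$ is bounded and $\rho>1$, both $M^{1-\rho}H$ and $M^{1-\rho}K$ tend to $C_\alpha\sin^\rho\phi$, locally uniformly on $(0,\pi)$, with $C_\alpha>0$.

Put $\tau=\phi-\pi/2$. Comparing logarithmic derivatives gives $\cos\rho\tau\le\cos^\rho\tau$ for $|\tau|\le\omega/2$. There is also $\tau_2\in(\omega/2,\omega]$ with $\tau_2<\pi/2$ and $\cos\rho\tau_2<-\cos^\rho\tau_2$. Indeed, take $\tau_2=\omega$ if $\rho>2$, and $\tau_2$ near $\pi/2$ otherwise. For small $\varepsilon$ and large $M$, the sinusoid $(1-\varepsilon)C_\alpha M^{\rho-1}\cos\rho\tau$ on $[-\omega/2,\tau_2]$ satisfies (C).

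Together with Lemma 3.1, this proves everything except the limit.

*The limit $\alpha\to0$.* Fix $\theta>\pi/2$. As $\alpha\to0$ we have $\omega\to0$ and $\theta_0\to\theta$. By (3.1),
$$H(\phi)\asymp\alpha\,(\sin\phi/\sin\theta)^{1/\alpha}$$
on compact subsets of $(0,\theta)$, uniformly in small $\alpha$. So $H(\pi/2+j\omega)<H(\pi/2)$ when $\pi/2+j\omega$ is near the midpoint of $(\pi/2,\theta)$.

Hence some $\sigma\ge\pi/2$ satisfies $\sigma+\omega\le\theta_0$ and $H(\sigma+\omega)\le H(\sigma)$. Since $K=H$ on $[0,\theta_0]$, the sinusoid $\ell_\sigma$ satisfies (C) with $\phi_2=\sigma+\omega$. Thus $\theta_*(\alpha)\le\theta$ for small $\alpha$. ∎

## 4. The obstacle inequality

In this section $q$ is a general potential as in Section 2. Let $f\in\mathcal M$ with $\|f\|=1$. For $z\in\Sigma$ and $t\to\infty$, write
$$\lambda=tz,\qquad N=t^\rho,\qquad\hat X=t^{1/\alpha}X .$$
For $X>x_*(z)$ put
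$$v(X,z)=\limsup_{t\to\infty}N^{-1}\log_+|u(\hat X,tz)|,\qquad I(X,z)=\int_0^X|\operatorname{Re}p(\xi,z)|\,d\xi .$$
Note that $I(X,z)\to H(z)$ as $X\downarrow x_*(z)$.

**Proposition 4.1.** *Let $z\in\Sigma$ and $X>x_*(z)$.*

*(a) If $w(z)=0$, then $u(tz)\to0$ in $L^2(0,R)$ for every $R$. Consequently $w\not\equiv0$.*

*(b) We have $v(X,z)=\big(w(z)-H(z)+\operatorname{Re}S(X,z)\big)_+$. In particular, $v(X,z)\to w(z)$ as $X\downarrow x_*(z)$.*

*(c) The function $w-H$ is subharmonic on $\Sigma\cap\{w>0\}$.*

*(d) Whenever $W\ne0$, we have $|u(\hat X,\lambda)|\le e^{N(I(X,z)+o(1))}\,|\psi(\hat X,\lambda)/W|$, locally uniformly in $z$.*

*Proof.* All estimates below are locally uniform in $z$. Let $-y''+Qy=g$ with $\|g\|\le1$, and put $[y]=|y|+t^{-1/2}|y'|$.

On an interval $[1,\hat M]$ with $M$ fixed, we have $|Q|\le Ct$. There, Gronwall's inequality and the rescaled Sobolev inequality give
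$$[y](x')\le e^{C\sqrt t\,|x-x'|}\big([y](x)+1\big),\tag{4.1}$$
$$[y](x)^2\le C\sqrt t\int_x^{x+t^{-1/2}}|y|^2+Ct^{-3/2}.\tag{4.2}$$

Fix $0<X_-<x_*(z)<X_+\le X$. For large $t$ we have $\operatorname{Im}Q\le-\delta t$ on $(0,\hat X_-]$, and $\operatorname{Im}Q\ge\delta t$ on $[\hat X_+,\infty)$. Multiply the equation by $\bar y$, integrate, and take imaginary parts. This gives
$$\int_J|y|^2\le Ct^{-1}|y(x)y'(x)|+Ct^{-2}\|g\|^2\tag{4.3}$$
in each of two cases:

- $J=(0,x)$ with $x\le\hat X_-$, if $y$ satisfies the condition at $0$;
- $J=(x,\infty)$ with $x\ge\hat X_+$, if $y$ has finite energy at infinity.

**(a)** Let $U(x)=\int_0^x|u|^2$. For $1\le x\le\hat X_-$, (4.2) and (4.3) give
$$U(x)\le C\big(U(x+t^{-1/2})-U(x)\big)+Ct^{-2}.$$
Hence $U(x)\le\frac C{C+1}U(x+t^{-1/2})+t^{-2}$. Going from a fixed $R\ge1$ to $\hat X_-$ takes $\asymp N$ steps, so
$$U(R)\le e^{-\delta N}\|u\|^2+Ct^{-2}.$$
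This tends to zero if $w(z)=0$.

If $w\equiv0$, then $1_{(0,R)}u(\lambda)$ is entire of finite order and tends to zero along all rays except possibly two. By Phragmén–Lindelöf and Liouville it vanishes. As $R$ is arbitrary, $f=0$, a contradiction.

**(b)** We first show that
$$\psi'/\psi=p(x,\lambda)+o(\sqrt t)\quad\text{uniformly for }x\in[\hat X_+,\hat X].\tag{4.4}$$
By (4.3), $\psi(x)\ne0$. Normalize $\psi(x)=1$ and put $m=\psi'(x)$. Then (4.3) gives $\|\psi\|^2_{L^2(x,\infty)}\le C|m|/t$.

Let $\nu=-p(x,\lambda)$, so that $\operatorname{Re}\nu\ge\delta\sqrt t$. Integration by parts gives
$$m+\nu=-\int_x^\infty e^{-\nu(\xi-x)}\big(Q(\xi)-\nu^2\big)\psi(\xi)\,d\xi.\tag{4.5}$$
Here $Q(\xi)-\nu^2=q(\xi)-cx^\alpha+O(\xi^{-2})$. So the factor multiplying $\psi$ has $L^2$ norm $o(t^{3/4})$. Hence $|m+\nu|=o(t^{1/4}|m|^{1/2})$, which implies (4.4).

The function $y=u-u(\hat X_+)\psi/\psi(\hat X_+)$ vanishes at $\hat X_+$. By (4.3) and (4.2), $[y]\le C$ on $[\hat X_+,\hat X]$. Integrating (4.4), we obtain
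$$v(X,z)=\big(v(X_+,z)+\operatorname{Re}S(X,z)-\operatorname{Re}S(X_+,z)\big)_+.\tag{4.6}$$

We also obtain $[u](\hat X_+)\le C(1+|u(\hat X_+)|)$. Use (4.1) on $[\hat X_-,\hat X_+]$ and (4.3) on the two remaining intervals. This gives
$$w(z)\le v(X_+,z)+C(X_+-X_-),$$
with $C$ independent of $X_\pm$. Conversely, $v(X_+,z)\le w(z)$ by (4.2). Letting $X_\pm\to x_*(z)$ in (4.6) proves (b).

**(c)** Let $w(z_0)>0$, and fix $X$ slightly larger than $x_*(z_0)$. By (b), near $z_0$ the function $v(X,\cdot)$ equals the continuous function $w-H+\operatorname{Re}S(X,\cdot)$.

The functions $z\mapsto N^{-1}\log_+|u(\hat X,tz)|$ are subharmonic, and are uniformly bounded near $z_0$ by (4.2) and Lemma 2.1. By Fatou's lemma, their upper limit $v(X,\cdot)$ satisfies the sub-mean inequality. Since $\operatorname{Re}S(X,\cdot)$ is harmonic, $w-H$ is subharmonic near $z_0$.

**(d)** On $[1,\hat X]$ we have $|cx^\alpha-\lambda|\asymp t$ and $Q-(cx^\alpha-\lambda)=o(t)$. So (2.1) and (2.2) give $|\chi|\le e^{N(I(X,z)+o(1))}$ on $(0,\hat X]$. By (4.3) and (4.4), $\|\psi\|_{L^2(\hat X,\infty)}\le|\psi(\hat X)|$ for large $t$. Insert these bounds into
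$$Wu(\hat X)=\psi(\hat X)\int_0^{\hat X}\chi f+\chi(\hat X)\int_{\hat X}^\infty\psi f .\qquad∎$$

**Corollary 4.2.** *Let $K^\circ$ be $K$ or $H$. Suppose that $w$ vanishes on $\partial\Sigma$ but not identically in $\Sigma$, and that $w\le H+K^\circ$ on $\Sigma\cap\{w>0\}$. Then (C) holds with $K^\circ$ in place of $K$.*

*Proof.* Let $(\phi_0,\phi_2)\subset(0,\theta)$ be a component of $\{w>0\}$, and put $h=w-H$. Then $h\le K^\circ$ on $[\phi_0,\phi_2]$. Also $h(\phi_0)\le0$ and $h(\phi_2)=-H(\phi_2)<0$.

By Proposition 4.1(c), $w''+\rho^2w\ge H''+\rho^2H>0$ on this component. If its length were at most $\omega$, a supporting sinusoid of $w$ would be positive at an interior point and negative at both ends. This is impossible, so $\phi_2-\phi_0>\omega$.

Applying (2.3) to $h$ at $\phi_2-\omega$ gives $h(\phi_2-\omega)\ge-h(\phi_2)>0$. So $h$ has a zero $\sigma\in(\phi_2-\omega,\phi_2)$. Let $\ell$ support $h$ at $\sigma$. Then $\ell(\phi_2)\le-H(\phi_2)$, so $\ell=a\sin\rho(\phi-\phi_1)$ with $a>0$ and $\phi_1=\sigma-\omega$.

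If $\phi_1<\phi_0$, then $0<\ell(\phi_0)\le h(\phi_0)\le0$, which is absurd. So $\phi_1\ge\phi_0$, and $\ell\le h\le K^\circ$ on $[\phi_1,\phi_2]$. ∎

### Proof of Theorem 2

Here $s=0$ and $W=\kappa\psi(0)-\psi'(0)$, and $\psi$ does not depend on $\kappa$. Put
$$D_\kappa(\lambda)=\log_+\frac{|\psi(0)|+|\psi'(0)|}{|W|}.$$
Apply (2.2) to $\psi$ on $[0,\hat X]$. Proposition 4.1(d) then gives
$$\log_+|u(\hat X,tz)|\le N\big(2I(X,z)+o(1)\big)+D_\kappa(tz).\tag{4.7}$$

The logarithm is locally integrable, so $\int_{-R}^RD_\kappa(\lambda)\,d\kappa\le C_R$ uniformly in $\lambda$. By Fubini's theorem, for almost every $\kappa$ the function $|\lambda|^{-5/2}D_\kappa(\lambda)$ is area integrable on $\{|\lambda|>1\}$. Fix such a $\kappa$. The mean of $D_\kappa(tz)$ over any closed disc $\mathcal D\subset\Sigma$ is then $O(t^{1/2})=o(N)$.

Let $z_0$ be the centre of $\mathcal D$, and take $X>\max_{\mathcal D}x_*$. The sub-mean inequality and (4.7) give $v(X,z_0)\le2\max_{\mathcal D}I(X,\cdot)$. Shrink the disc and let $X\downarrow x_*(z_0)$. We get $w\le2H$ in $\Sigma$.

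If $\mathcal M\ne0$, then Proposition 4.1(a), Corollary 4.2 and Lemma 3.1 give $\theta>(\pi+\omega)/2$. This contradicts the hypothesis. ∎

## 5. The power potential: completeness

From now on $q=cx^\alpha$ with $0<\alpha<2$.

Separation of variables writes $-\Delta+c|x|^\alpha$ as an orthogonal sum of operators $A+cx^\alpha$. For $d\ge2$ one has $s=j+(d-1)/2$ with $j=0,1,\dots$. For $d=1$ one has the Neumann and Dirichlet operators. So it suffices to prove Theorem 1(ii) on the half-line.

We use the Liouville–Green theorem [Ol, Chapter 6, Theorem 11.1] in the following form. Suppose $P\notin(-\infty,0]$ on $[a,\infty)$ and
$$\mathcal V(x)=\int_x^\infty\big(|P''||P|^{-3/2}+|P'|^2|P|^{-5/2}+|g||P|^{-1/2}\big)\le1\qquad(x\ge a).$$
Then $y''=(P+g)y$ has a solution $P^{-1/4}e^{-\int\sqrt P}(1+\epsilon)$ with $|\epsilon|+|P|^{-1/2}|\epsilon'|\le C\mathcal V$. For holomorphic coefficients, the same holds along complex paths on which $\operatorname{Re}\int\sqrt P$ is monotone.

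To stay away from the turning point when $\arg\lambda$ is near $\theta$, put
$$x^\sharp=x^\sharp(\lambda)=x_*+x_*^{1/3}.$$

**Lemma 5.1.** *Fix $\delta>0$. For $\delta\le\arg\lambda\le\theta$ and large $r=|\lambda|$, the following hold.*

*(a) $|\chi(x,\lambda)|\le e^{H(\lambda)+C\sqrt r}$ for $0<x\le x^\sharp$.*

*(b) $0<|\psi(x)|\le C|\psi(x^\sharp)|$ for $x\ge x^\sharp$, and $\|\psi\|_{L^2(x^\sharp,\infty)}\le r^C|\psi(x^\sharp)|$.*

*(c) $|W/\psi(x^\sharp)|\le e^{-K(\lambda)+C\sqrt r}$.*

*(d) On each fixed ray with $\arg\lambda\ne\theta_0$, also $|W/\psi(x^\sharp)|\ge e^{-K(\lambda)-C\sqrt r}$.*

*Proof.* Let $P=cx^\alpha-\lambda$ and $g=s(s-1)x^{-2}$. We have $x_*\asymp r^{1/\alpha}$.

In (2.2), the term $\int|g|/n$ over $[1,Cr^{1/\alpha}]$ is bounded. Indeed, $n\gtrsim\sqrt r$ when $x^\alpha\le r/2$, and $|g|/n\le Cr^{-1/\alpha}$ otherwise.

*The real axis.* For $x\ge x_*$ put $\eta=x^\alpha-x_*^\alpha$. Then $P=c\eta-k^2$, so
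$$|P|\asymp\eta+k^2,\qquad-\operatorname{Re}p\asymp\eta|P|^{-1/2}\le C\eta^{1/2}.$$
On $[x_*,2x_*]$ we have $\eta\asymp x_*^{\alpha-1}(x-x_*)$, and beyond it $\eta\asymp x^\alpha$. It follows that
$$\int_{x_*}^{x^\sharp}|\operatorname{Re}p|\le C\sqrt r,\qquad\mathcal V(x^\sharp)\le Cr^{-1/2}.$$
The first bound, with (2.1) and (2.2), proves (a). The second lets us normalize $\psi$ so that
$$\psi=p^{-1/2}e^{S}\big(1+O(\mathcal V(x))\big)\quad\text{on }[x^\sharp,\infty).$$
On this interval $|p|\gtrsim|p(x^\sharp)|$ and $\operatorname{Re}S$ decreases. Moreover $\operatorname{Re}p\le-1$ beyond $2x_*$. This proves (b), and also
$$\log|\psi(x^\sharp)|=H(\lambda)+O(\sqrt r).\tag{5.1}$$

*The rotated ray.* In the sector $-\gamma\le\arg x\le0$, the argument of $c^{1/2}x^{1+\alpha/2}$ lies in $[0,\theta/2]$. So, for fixed $\lambda$, the relation $\psi\sim p^{-1/2}e^S$ at infinity persists throughout this sector, with $p$ and $S$ continued along large arcs.

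Put $\tilde\psi(y)=\psi(e^{-i\gamma}y)$, define $\tilde\chi$ likewise, and let $E=e^{-2i\gamma}\lambda$. Then $\tilde\psi''=(g+y^\alpha-E)\tilde\psi$. We claim that, for large $y$,
$$\operatorname{Re}S(e^{-i\gamma}y,\lambda)=2T(\lambda)-\int_0^y\operatorname{Re}\sqrt{\xi^\alpha-E}\,d\xi.\tag{5.2}$$

If $\arg\lambda<\theta_0$, then $P$ has no zero in the sector, and (5.2) follows from Cauchy's theorem.

If $\theta_0<\arg\lambda<\theta$, then $P$ has exactly one zero there, namely $x_T=(\lambda/c)^{1/\alpha}$. Cut the sector along $[0,x_T]$. The two sides of the cut contribute
$$2\int_0^{x_T}p\,dx=-2i\sqrt\lambda\;x_T\int_0^1\sqrt{1-\xi^\alpha}\,d\xi,$$
whose real part is $2T(\lambda)$. This proves (5.2) in this case. The rays $\arg\lambda=\theta_0$ and $\arg\lambda=\theta$ follow by continuity.

*Upper bound for $W$.* Apply the Liouville–Green theorem to $\tilde\psi$ on $y\ge(2r)^{1/\alpha}$, and then (2.2) down to $y=1$. By (5.2),
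$$|\tilde\psi(1)|+|\tilde\psi'(1)|\le r^Ce^{2T(\lambda)}.$$
With (2.1) this gives $|W|\le e^{2T(\lambda)+C\sqrt r}$. Now (5.1) proves (c).

*Lower bound for $W$.* On a fixed ray with $\arg\lambda\ne\theta_0$, the number $E$ is nonreal and $|y^\alpha-E|\gtrsim y^\alpha+r$. The Liouville–Green theorem then applies on all of $[1,\infty)$, with $\mathcal V(1)=O(r^{-1/2})$. Hence $\|\tilde\psi\|_{L^2(1,2)}\ge e^{2T(\lambda)-C\sqrt r}$.

The rotated operator is $A+y^\alpha$, with $\kappa$ replaced by $e^{-i\gamma}\kappa$. Its numerical range lies in a parabola around the positive axis, so its resolvent at $E$ has norm at most $1$ for large $r$. On $(0,1)\times(1,2)$ the resolvent kernel is $\tilde\chi\otimes\tilde\psi/W$, up to a unimodular factor. Therefore, by (2.1),
$$|W|\ge\|\tilde\chi\|_{L^2(0,1)}\|\tilde\psi\|_{L^2(1,2)}\ge e^{2T(\lambda)-C\sqrt r}.$$
With (5.1) this proves (d). ∎

### Proof of completeness for $\theta<\theta_*$

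Suppose $\mathcal M\ne0$. Proposition 4.1(d) and Lemma 5.1(b), (d) give
$$v(X,z)\le\big(I(X,z)+K(z)\big)_+\qquad(z\in\Sigma,\ \arg z\ne\theta_0).$$
Let $X\downarrow x_*(z)$ and use the continuity of $w$. We get $w\le(H+K)_+$ in $\Sigma$. By Proposition 4.1(a) and Corollary 4.2, condition (C) holds. Hence $\theta\ge\theta_*$. ∎

## 6. The power potential: incompleteness

We first make condition (C) two-sided.

**Lemma 6.1.** *If (C) holds, there are a sinusoid $\ell$ and angles $0<\phi_-<\phi_+\le\theta$, lying in consecutive negative arches of $\ell$, such that*
$$\ell\le K\ \text{ on }[\phi_-,\phi_+],\qquad\ell(\phi_\pm)\le-H(\phi_\pm).$$

*Proof.* Let $\ell^0$ be the sinusoid in (C), with $\omega<\phi_2-\phi_1<2\omega$. Put $\tau=\min(\theta_0,\phi_1+\omega)$. Since $\theta-\theta_0<\omega$, we have $\phi_1<\tau<\phi_2<\tau+\omega$.

On $J=[\max(0,\tau-\omega),\tau]$ we have $\ell^0\le H=K$. Take the largest $b\ge0$ such that
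$$\ell(\phi):=\ell^0(\phi)+b\sin\rho(\tau-\phi)\le H(\phi)\quad\text{on }J.$$
The infimum of $(H-\ell)/\sin\rho(\tau-\phi)$ over the interior of $J$ is then zero. So either $\ell$ is tangent to $H$ at some $\sigma\in J$ with $\sigma>0$, or $0\in J$ and $\ell(0)=0$.

In the second case, $\ell\le H=o(\phi)$ would force $\ell\le0$ on $J\subset[0,\omega]$. But $\ell\ge\ell^0>0$ on $(\phi_1,\tau)$. So $\ell=\ell_\sigma$ for some $\sigma\in(0,\theta_0]$.

On $[\tau,\phi_2]$ we have $\ell\le\ell^0$. With $\phi_+=\phi_2$, we therefore have
$$\sigma<\phi_+<\sigma+2\omega,\qquad\ell_\sigma\le K\text{ on }[\sigma,\phi_+],\qquad\ell_\sigma(\phi_+)\le-H(\phi_+).\tag{6.1}$$

If $\sigma>\omega$ and $H(\sigma-\omega)>H(\sigma)$, then by (2.3) the pair $(\sigma-\omega,\sigma)$ satisfies (6.1) in place of $(\sigma,\phi_+)$. After finitely many such replacements, one of two cases occurs.

- $\sigma>\omega$ and $H(\sigma-\omega)\le H(\sigma)$. Take $\phi_-=\sigma-\omega$.
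- $\sigma\le\omega$. Then $\ell_\sigma(0)<H(0)=0$, so any sufficiently small $\phi_->0$ works.

In both cases $\ell_\sigma\le H=K$ on $[\phi_-,\sigma]$. The angles $\phi_\pm$ lie in the two arches adjacent to the positive arch containing $\sigma$. ∎

### Proof of incompleteness for $\theta\ge\theta_*$

Take $\ell$ and $\phi_\pm$ from Lemma 6.1, and write $\ell(\phi)=a\cos\rho(\phi-\phi_c)$ with $a>0$ and $\phi_c\in(\phi_-,\phi_+)$. For $\varepsilon>0$ put
$$G(\lambda)=\exp\big(ae^{-i\rho\phi_c}\lambda^\rho+i\varepsilon\lambda\big).$$
Let $\Sigma_b=\{\phi_-\le\arg\lambda\le\phi_+,\ \operatorname{Im}\lambda\ge b\}$, with positively oriented boundary $\Gamma_b$. Then
$$|G|\le e^{K-\varepsilon\operatorname{Im}\lambda}\ \text{ in }\Sigma_b,\qquad|G|\le e^{-H-\varepsilon\operatorname{Im}\lambda}\ \text{ on its two infinite sides}.\tag{6.2}$$
Define
$$f(x)=\int_{\Gamma_b}G(\lambda)\,\chi(x,\lambda)\,d\lambda.\tag{6.3}$$
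By (2.1) the integral converges locally uniformly in $x$. By Cauchy's theorem it does not depend on $b\ge0$. We show that $f$ is a nonzero element of $\mathcal M$ for small $\varepsilon$.

**Step 1: $f\ne0$.** As $x\to0$, we have $x^{-s}f(x)\to\int_{\Gamma_0}G\,d\lambda$. Let $\varepsilon\to0$ in this integral, and then rotate the two rays, within their negative arches, to the angles $\phi_c\mp\omega$. The limit is
$$-2ie^{i\phi_c}\sin\omega\int_0^\infty e^{-ar^\rho}dr.$$
It is nonzero because $0<\omega<\pi$. Fix $\varepsilon>0$ so small that $f\ne0$.

**Step 2: $f\in L^2$.** Take $b$ so large that Lemma 5.1 applies on $\Sigma_b$. Define
$$e(x,\lambda)=\begin{cases}\chi(x,\lambda),&x\le x^\sharp(\lambda),\\[2pt]\chi(x^\sharp,\lambda)\,\psi(x,\lambda)/\psi(x^\sharp,\lambda),&x>x^\sharp(\lambda).\end{cases}$$
The point $x^\sharp$ is a smooth increasing function of $\operatorname{Im}\lambda$. For fixed $x$, the function $e(x,\cdot)$ is therefore continuous and piecewise $C^1$. It fails to be holomorphic only through $x^\sharp$. Since $(\chi/\psi)'=W/\psi^2$,
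$$\bar\partial_\lambda e(x,\lambda)=(\bar\partial_\lambda x^\sharp)\,\frac W{\psi(x^\sharp)}\,\frac{\psi(x)}{\psi(x^\sharp)}\,1_{x>x^\sharp}.$$
Lemma 5.1(a)–(c) gives
$$\|e(\cdot,\lambda)\|_{L^2}\le e^{H(\lambda)+C\sqrt{|\lambda|}},\qquad\|\bar\partial_\lambda e(\cdot,\lambda)\|_{L^2}\le e^{-K(\lambda)+C\sqrt{|\lambda|}}.\tag{6.4}$$

Given $x$, choose $b'>b$ so large that $e(x,\cdot)=\chi(x,\cdot)$ on $\Sigma_{b'}$. Green's formula on the trapezoid $\Sigma_b\setminus\Sigma_{b'}$ yields
$$f(x)=\int_{\Gamma_b}G(\lambda)\,e(x,\lambda)\,d\lambda-2i\iint_{\Sigma_b}G(\lambda)\,\bar\partial_\lambda e(x,\lambda)\,d^2\lambda .$$
By (6.2) and (6.4), both integrands have $L^2$ norm $O\big(e^{-\varepsilon\operatorname{Im}\lambda+C\sqrt{|\lambda|}}\big)$. On $\Sigma_b$ we have $\operatorname{Im}\lambda\ge\delta|\lambda|$. Minkowski's inequality gives $f\in L^2$.

**Step 3: $f\in\mathcal M$.** Let $\mu$ be an eigenvalue, and take $b>|\mu|$ large. Define $f_j$ by (6.3) with $G(\lambda)(\lambda-\mu)^{-j}$ in place of $G$. Step 2 shows that $f_j\in L^2$.

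By (2.1), the integral converges in the graph norm of $L$ after multiplication by a smooth compactly supported cutoff equal to $1$ near $0$. So $f_j$ satisfies the condition at $0$, and we may apply the differential expression under the integral. Thus $f_j\in D(L)$ and $(L-\mu)f_j=f_{j-1}$ for $j\ge1$.

Hence $f=f_0$ lies in the range of every power of $L-\mu$. The Riesz projection at $\mu$ therefore annihilates $f$.

So $\mathcal M$ is nonzero, hence infinite dimensional. This completes the proof of Theorem 1. ∎

## 7. Odd potentials: proof of Theorem 3

The operator $L$ acts on functions of finite energy on each half-line that satisfy the interface conditions. Integration by parts shows that it is accretive. For $\operatorname{Re}\lambda<0$, the two interface conditions therefore have a unique solution. So the resolvent exists there and differs by rank at most two from that of the two decoupled Dirichlet problems. Also $L^*=\bar L$. Lemma 2.1 thus holds with the right half-plane in place of $\Sigma$.

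Three cases are immediate.

- If $\alpha>2$, then $\omega>\pi$, and Phragmén–Lindelöf gives $\mathcal M=0$.
- If $\alpha=1$ and there is no barrier, the spectrum is empty; see [AGH, Section 4].
- If $\kappa=0$, the problem splits into two Neumann problems, covered by Theorem 1 or by the classical theorem.

In the remaining cases let $f\in\mathcal M$. Take $\theta=\pi/2$, so that $\Sigma$ is the first quadrant.

For $\lambda=tz$ with $z\in\Sigma$, we have $\operatorname{Im}Q\le-\delta t$ on the whole negative half-line. So (4.3) holds with $J=(-\infty,x)$. Let $\chi$ now be the solution of finite energy at $-\infty$ that satisfies the interface conditions. Normalize $\chi$ and $\psi$ by $|y(0+)|+|y'(0+)|=1$. By (4.3), $\|\chi\|_{L^2(-\infty,0)}\le C$.

With the left endpoint $0$ replaced by $-\infty$, the proofs of Proposition 4.1(b)–(d), of the first assertion of (a), and of (4.7) are unchanged. So $w\le2H$ on every ray in $\Sigma$ along which $|W|\ge|\lambda|^{-C}$.

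We check this lower bound for $\arg\lambda\ne\theta_0$. Let $m_0(E)$ be the logarithmic derivative at $0$ of the decaying solution of $-y''+x^\alpha y=Ey$, and put $\nu=\sqrt{-E}$. Normalized by $y(0)=1$, this solution equals $e^{-\nu x}$ minus the Dirichlet resolvent applied to $x^\alpha e^{-\nu x}$. So identity (4.5) gives, along nonreal rays,
$$m_0(E)=-\nu-\Gamma(\alpha+1)(2\nu)^{-\alpha-1}+O(|\nu|^{-2\alpha-3}).$$
Rotating each half-line as in Section 5, we get
$$m_+:=\frac{\psi'(0+)}{\psi(0+)}=e^{i\gamma}m_0(e^{-2i\gamma}\lambda),\qquad m_-:=-\frac{\chi'(0-)}{\chi(0-)}=e^{-i\gamma}m_0(e^{2i\gamma}\lambda).$$

Up to a factor lying between two powers of $|\lambda|$, the Wronskian $W$ is as follows.

- With a barrier, it is $m_++m_--m_+m_-/\kappa$, which has size $|\lambda|$.
- Without a barrier, it is $m_++m_-$. This is asymptotic to $2i\sqrt\lambda$ if $\arg\lambda>\theta_0$. If $\arg\lambda<\theta_0$, the leading terms cancel, and
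$$m_++m_-\sim-2\cos(\pi\alpha/2)\,\Gamma(\alpha+1)\,(2\sqrt\lambda)^{-\alpha-1}.$$
The cosine is nonzero because $0<\alpha\le2$ and $\alpha\ne1$.

So $w\le2H$ on $\overline\Sigma$ by continuity. In particular $w$ vanishes on the positive axis, hence on all of $\partial\Sigma$. Corollary 4.2 and Lemma 3.1 show that $w=0$ in $\Sigma$.

The symmetry $f(x)\mapsto\overline{f(-x)}$ preserves $\mathcal M$ and gives the same conclusion in the fourth quadrant. By Proposition 4.1(a), $1_{(-R,R)}u(\lambda)\to0$ along all rays except possibly three. Phragmén–Lindelöf and Liouville give $f=0$. ∎

## 8. Non-radial potentials: proof of Theorem 4

Let $U(\zeta)=e^{i\zeta D}$ be the dilation group on $L^2(\Omega)$, given by $U(\zeta)u(x)=e^{d\zeta/2}u(e^\zeta x)$. Following the dilation method of Aguilar and Combes, put
$$L_\zeta=-e^{-2\zeta}\Delta+e^{\alpha\zeta}V,\qquad R_\zeta(E)=(L_\zeta-E)^{-1},\qquad|\operatorname{Im}\zeta|<\frac\pi{\alpha+2}.$$
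These operators have compact resolvent and a common form domain. The operator $L_0$ is self-adjoint, and $L_{i\gamma}=e^{-2i\gamma}(-\Delta+cV)$.

Let $\Pi=1_{[-M,M]}(D)$. Then
$$\Pi R_\zeta(E)\Pi=\big(U(\zeta)\Pi\big)\,R_0(E)\,\big(U(-\zeta)\Pi\big).\tag{8.1}$$
This is clear for real $\zeta$. It extends holomorphically in $\zeta$ when $E<0$, and then meromorphically in $E$.

Since $M$ is arbitrary, the poles of $R_\zeta$ are real and simple. So all root functions are eigenfunctions. The same argument applies to $A+cx^\alpha$ when $\kappa=0$.

Next we show that $\Pi$ captures all functions of moderate energy. Let $\mathfrak b[u]=\|\nabla u\|^2+\int V|u|^2$, which dominates $\delta\|u\|^2$. For $\Lambda\ge1$ take $M=\Lambda^\rho$. Let $\eta$ be a standard cutoff equal to $1$ for $|x|\le\Lambda^{1/\alpha}$ and to $0$ for $|x|\ge2\Lambda^{1/\alpha}$. Then
$$\|(1-\eta)u\|^2\le C\Lambda^{-1}\mathfrak b[u],\qquad\|D(\eta u)\|^2\le C\Lambda^{2/\alpha}\mathfrak b[u].$$
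Since $\|(1-\Pi)\eta u\|\le M^{-1}\|D(\eta u)\|$, we obtain
$$\|(1-\Pi)u\|^2\le C\Lambda^{-1}\mathfrak b[u].\tag{8.2}$$

Put $\beta=(\alpha-2)\gamma/2$. The real part of the form of $e^{-i\beta}L_{i\gamma}$ is $\cos(\theta/2)\,\mathfrak b$. For $|E|\ge1$, choose $\Lambda$ to be a large constant times $|E|$, and let $\mu=2|E|e^{i\beta}$. By (8.2),
$$\operatorname{Re}\,e^{-i\beta}(L_{i\gamma}+\mu\Pi)\ge2|E|.$$
So $G=(L_{i\gamma}+\mu\Pi-E)^{-1}$ has norm at most $1/|E|$. Using the resolvent identity twice,
$$R_{i\gamma}=G+\mu G\Pi G+\mu^2G\,(\Pi R_{i\gamma}\Pi)\,G .$$
By (8.1), $\|\Pi R_{i\gamma}(E)\Pi\|\le e^{2\gamma M}/|\operatorname{Im}E|$. Hence
$$\|R_{i\gamma}(E)\|\le\frac3{|E|}+\frac{4e^{C|E|^\rho}}{|\operatorname{Im}E|}.$$
The exponent is $\rho$, whereas the determinant bound gives only $d\rho$.

Suppose $u(E)=R_{i\gamma}(E)f$ is entire. Averaging $\log\|u\|$ over unit discs gives $\|u(E)\|\le Ce^{C|E|^\rho}$. Moreover, $\|u(E)\|=O(1/|E|)$ outside any sector slightly wider than $-2\gamma\le\arg E\le\alpha\gamma$, and this sector has opening $\theta<\omega$. Phragmén–Lindelöf and Liouville give $f=0$. As in Section 2, this is completeness. ∎
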